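# A short proof of Golan's finiteness theorem for closed subgroups of Thompson's group $F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finitely generated closed subgroup of $F$ with finitely many orbits on the dyadic rationals. Golan proved that type $\mathrm{FP}_2$, type $F_\infty$, and having finitely many orbits on pairs of dyadic rationals are equivalent for $H$. We give a short, self-contained proof. The hard implication reduces to evaluating one cup product on two commuting elements. We also give a linear-algebra test for these conditions.

## 1. Introduction

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with slopes powers of $2$ and finitely many breakpoints, all in $D=\mathbb Z[1/2]\cap(0,1)$. A subgroup $H\le F$ is *closed* if it contains every $f\in F$ that agrees with some element of $H$ on each interval of a finite subdivision of $[0,1]$.

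**Theorem 1** (Golan [9, Theorem A]). *Let $H\le F$ be closed and finitely generated, with finitely many orbits on $D$. The following are equivalent.*

1. *$H$ is of type $\mathrm{FP}_2$.*
2. *$H$ is finitely presented.*
3. *$H$ is of type $F_\infty$.*
4. *The Stallings 2-core $C(H)$ has finitely many homotopy classes of directed paths.*
5. *$H$ has finitely many orbits on pairs $a<b$ in $D$.*
6. *$H$ has finitely many orbits on $D^n$ for every $n$.*

The definition of the core is recalled in Section 5.

**Previous work.** The implications (3)⇒(2)⇒(1) hold for all groups. The implication (4)⇒(3) follows from a theorem of Guba and Sapir on diagram groups [13, Theorem 9.3]; see also Farley [6]. The heart of Theorem 1 is that (1) implies (4) and (5).

The only earlier proof I know is in [9, Sections 3–8]. It separates cases by the rank of the image of $H$ in $F/[F,F]$ and by the minimal sets of the action, and inducts on the cores of renormalized restrictions of $H$. It uses the Bieri–Strebel splitting theorem, the Brin–Squier theorem and Alonso's theorem on quasi-retracts.

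**What is new.** We prove (1)⇒(5) in about a page (Lemma 2 and Section 3), with no case analysis and none of those tools. The jumps in slope define a 1-cocycle with values in $\mathbb Z[D]$. Type $\mathrm{FP}_2$ confines the class of its cup square to finitely many orbits in $D^2$. But two elements with disjoint supports detect this class at any given pair $a<b$.

Sections 4 and 5 prove the remaining implications directly, adapting known ideas that are credited there. The proof of Theorem 1 uses no result of [9] and no theorem about cores or diagram groups. Beyond textbook topology and group cohomology, it quotes only Brown's criterion.

Section 6 is not needed for Theorem 1. It adds a new equivalent condition that can be checked by linear algebra, and recovers Theorems B and C of [9].

The jump cocycle is classical; it appears, for example, in the discrete Godbillon–Vey class of Ghys and Sergiescu [8]. The principle that finiteness properties bound the number of orbits on pairs is familiar from permutational wreath products [5, 1].

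## 2. Tiles

From now on $H$ satisfies the hypotheses of Theorem 1. Maps are composed from right to left.

A *dyadic interval* is an interval $[a,b]$ with $a<b$ in $D\cup\{0,1\}$. It is *standard* if it has the form $[k2^{-n},(k+1)2^{-n}]$. Each element of $F$ maps all sufficiently short standard intervals affinely onto standard intervals. Since $H$ fixes $0$ and $1$ and has finitely many orbits on $D$, condition (5) is equivalent to having finitely many orbits of dyadic intervals.

We use closedness in the following form.

**Gluing.** *Let $x_0<\dots<x_n$ and $y_0<\dots<y_n$ lie in $D\cup\{0,1\}$, and let $h_i\in H$ map $[x_{i-1},x_i]$ onto $[y_{i-1},y_i]$. Then a single element of $H$ agrees with each $h_i$ on $[x_{i-1},x_i]$.*

Indeed, paste the maps together, using $h_1$ to the left of $x_0$ and $h_n$ to the right of $x_n$. In particular, if $h\in H$ fixes $a\in D$, we can *cut* $h$ at $a$: replacing it by the identity on one side of $a$ gives another element of $H$.

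**Proof of (5)⇔(6).** By gluing, the orbit of an increasing tuple of length at least two is determined by the orbits of its consecutive pairs. An arbitrary $n$-tuple is given by an increasing tuple and one of finitely many order patterns. So (5) implies (6), and the converse is trivial. ∎

For a standard interval $J$, let $\lambda_J:[0,1]\to J$ be the increasing affine bijection. A *tile* is a map $h\lambda_J$ with $h\in H$ and $J$ standard. The group $H$ acts on tiles by composition.

**Lemma 2.** *There are finitely many orbits of tiles. Consequently, in any infinite family of standard intervals, some element of $H$ maps one member affinely onto another of different length.*

*Proof.* Let $S$ be a finite symmetric generating set of $H$, and let $R\subset D$ be a finite set meeting every orbit. Choose $N$ so that $R\subset2^{-N}\mathbb Z$ and each $s\in S$ maps each standard interval of length at most $2^{-N}$ affinely onto a standard interval. Call the standard intervals of length at most $2^{-N}$ *small*.

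Given a standard interval $J$, choose a word in $S$ that takes its midpoint into $R$. Apply the letters to $J$ one at a time, for as long as the current interval is small. Each step is an affine map onto a standard interval. A small interval has no point of $R$ in its interior, so we must reach a standard interval $J'$ that is not small. Thus $\lambda_J$ is in the orbit of $\lambda_{J'}$, and there are only finitely many such $J'$. The second statement follows by the pigeonhole principle. ∎

## 3. The main implication: (1)⇒(5)

For $h\in H$ and $x\in D$, put
$$j_h(x)=\log_2h'(x^+)-\log_2h'(x^-).$$
Each $j_h$ has finite support, and the chain rule gives $j_{gh}(x)=j_g(hx)+j_h(x)$.

**Step 1: a 2-cocycle.** Let $\mathbb Z[D]$ be the permutation module with basis $\langle x\rangle$, $x\in D$. Define
$$c(h)=\sum_{x\in D}j_h(x)\,\langle hx\rangle .$$
The chain rule says that $c(gh)=c(g)+g\,c(h)$, so $c$ is a 1-cocycle. Its cup square
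$$\omega(g,h)=c(g)\otimes g\,c(h)$$
is a 2-cocycle with values in $\mathbb Z[D]\otimes\mathbb Z[D]=\mathbb Z[D^2]$, on which $H$ acts diagonally.

**Step 2: its class lives on finitely many orbits.** Assume (1), and take a projective resolution $P_*\to\mathbb Z$ over $\mathbb ZH$ with $P_2$ finitely generated. The class $[\omega]$ is represented by a module homomorphism $P_2\to\mathbb Z[D^2]$. Its image is finitely generated, so it lies in $\mathbb Z[\Omega]$ for some finite union of orbits $\Omega\subseteq D^2$. Hence $[\omega]$ maps to zero in $H^2(H;\mathbb Z[D^2]/\mathbb Z[\Omega])$. That is, there is a function $\eta:H\to\mathbb Z[D^2]$ with
$$\omega(g,h)\equiv g\,\eta(h)-\eta(gh)+\eta(g)\pmod{\mathbb Z[\Omega]}.$$
For commuting $f,g\in H$, this gives
$$\omega(f,g)-\omega(g,f)\equiv(f-1)\eta(g)-(g-1)\eta(f)\pmod{\mathbb Z[\Omega]}.\tag{$*$}$$

**Step 3: every pair $a<b$ in $D$ lies in $\Omega$.** Apply Lemma 2 to the standard intervals with right endpoint $a$. We get an element of $H$ that fixes $a$ and has left slope different from $1$ there. Cutting it at $a$ gives $f\in H$ that is the identity on $[a,1]$ and has $j_f(a)\neq0$. Symmetrically, some $g\in H$ is the identity on $[0,b]$ and has $j_g(b)\ne0$.

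The elements $f$ and $g$ commute, and both fix $a$ and $b$. So the coefficient of $\langle a\rangle\otimes\langle b\rangle$ on the right side of $(*)$ is zero. On the left side it is
$$j_f(a)j_g(b)-j_g(a)j_f(b)=j_f(a)j_g(b)\neq0 .$$
Hence $(a,b)\in\Omega$. Since $\Omega$ is a finite union of orbits, (5) holds. ∎

## 4. The implication (5)⇒(3)

We use a version of the complex of Brown, Stein and Farley [3, 14, 6], and Morse theory as in [2]. The idea of adding shortening rules and then retracting them away comes from Guba and Sapir [13].

**Brown's criterion** ([3, Theorems 2.2 and 3.2]; see also [7, Section 7.4]). *Let $G$ act on a contractible CW complex $X$, freely permuting the cells. Let $X$ be the union of invariant subcomplexes $X_1\subseteq X_2\subseteq\cdots$, each with finitely many orbits of cells. Suppose that for all $k\geq0$ and all $n$ there is $n'\ge n$ such that every map $S^k\to X_n$ is null-homotopic in $X_{n'}$. Then $G$ is of type $F_\infty$.*

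### Tilings

The *halves* of a tile $\varphi$ are the tiles $\varphi_0=\varphi\lambda_{[0,1/2]}$ and $\varphi_1=\varphi\lambda_{[1/2,1]}$. Together they determine $\varphi$. A *tiling* of a dyadic interval is a finite sequence $u$ of tiles whose images subdivide that interval from left to right. Its *length* $|u|$ is the number of tiles. To *split* a tile is to replace it by its halves. A *refinement* of $u$ is the result of finitely many splittings.

**Lemma 3.**

(a) *Two tilings of the same interval have a common refinement.*

(b) *Two tilings of equal length are in the same orbit if and only if their $i$-th tiles are in the same orbit for every $i$. In particular, there are finitely many orbits of tilings of each length.*

*Proof.* Enough splitting turns any tile into tiles of the form $\lambda_J$. So, for all large $N$, a given tiling refines to the tiling by the maps $\lambda_J$ with $J$ of length $2^{-N}$. This gives (a). Part (b) follows from gluing and Lemma 2. ∎

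### Two complexes

Assume (5). There are finitely many orbits of dyadic intervals, so for some $L\ge3$ every dyadic interval has a tiling of length less than $L$. For each tiling $u$ of length $L$, choose a shorter tiling $r(u)$ of the same interval. We can arrange that $r(hu)=h\,r(u)$, because an element fixing $u$ is the identity on the tiled interval.

A *move* on a tiling shortens a block of consecutive tiles in one of two ways:

- a *merge* replaces a block $(\varphi_0,\varphi_1)$ by the tile $\varphi$;
- a *shortcut* replaces a block $u$ of length $L$ by $r(u)$.

Let $Y$ be the following cube complex. Its vertices are the tilings of $[0,1]$. It has a cube $[0,1]^\sigma$ for each vertex $v$ and each set $\sigma$ of moves on pairwise disjoint blocks of $v$. The facets of this cube are obtained by discarding or performing one move of $\sigma$. We call $v$ its *top*, and the result of performing all of $\sigma$ its *bottom*.

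Let $X\subseteq Y$ be the subcomplex of cubes that use only merges. Let $Y_n$ consist of the cubes whose top has length at most $n$, and put $X_n=X\cap Y_n$.

Only the identity fixes a tiling of $[0,1]$, so $H$ freely permutes the cubes. A tiling admits finitely many moves, so $Y_n$ has finitely many orbits of cubes by Lemma 3(b).

**Claim A.** *$X$ is contractible.*

*Proof.* For a vertex $w$, let $X(w)$ be the finite subcomplex of cubes of $X$ whose top has $w$ as a refinement. By Lemma 3(a), every finite subcomplex of $X$ lies in some $X(w)$. So it suffices to contract $X(w)$.

Let $u\ne w$ be a vertex of $X(w)$. The cubes of $X(w)$ with bottom $u$ are the faces containing $u$ of a single cube of positive dimension, namely the one that splits every tile of $u$ not occurring in $w$. Remove the vertices $u\neq w$ in order of increasing length, each time collapsing this cube onto the union of its faces not containing $u$. This contracts $X(w)$ to $w$. ∎

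For a tiling $v$ of any dyadic interval, let $\operatorname{Lk}(v)$ be the simplicial complex whose simplices are the nonempty sets of moves on pairwise disjoint blocks of $v$.

**Claim B.** *If $k\ge-1$ and $|v|\ge(2k+3)L$, then $\operatorname{Lk}(v)$ is $k$-connected.*

*Proof.* We induct on $k$. The first $L$ tiles admit a shortcut, so $\operatorname{Lk}(v)$ is nonempty. This is the case $k=-1$.

Let $k\ge0$. Choose a move $m$ whose block ends earliest, say at position $p\le L$. The block of any move either contains position $p$ or lies to its right. So a simplex outside the closed star of $m$ contains exactly one move $m'\neq m$ whose block contains $p$.

The link of such an $m'$ is $\operatorname{Lk}(v')$, where $v'$ is the part of $v$ to the right of its block. This link lies in the star of $m$. It is $(k-1)$-connected by induction, since $|v'|\ge|v|-2L$. Collapsing the contractible star of $m$ therefore turns $\operatorname{Lk}(v)$ into a wedge of suspensions of $(k-1)$-connected complexes. ∎

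**Proof of (5)⇒(3).** The cubes with top $v$ form a cone on $\operatorname{Lk}(v)$, attached along its base to $Y_{|v|-1}$. Fix $k\geq 0$ and $n\ge(2k+3)L$. By Claim B, $Y$ is obtained from $Y_n$, up to homotopy, by attaching cells of dimension at least $k+2$. By Claim A, every map $S^k\to X_n$ is null-homotopic in $X\subseteq Y$. It is therefore null-homotopic in $Y_n$.

Since $X$ is contractible and $H$ permutes the cubes freely, the identity of $X$ extends, one orbit of cubes at a time, to an equivariant retraction $\rho:Y\to X$. Since $Y_n$ has finitely many orbits of cubes, $\rho(Y_n)\subseteq X_{n'}$ for some $n'\geq n$. Applying $\rho$ to the null-homotopies shows that every map $S^k\to X_n$ is null-homotopic in $X_{n'}$. Brown's criterion gives (3). ∎

## 5. The core: (4)⇔(5)

The directed 2-complexes we need are directed graphs with cells $e\to e_0e_1$. Here the *top* $e$ is an edge, and the *bottom* $e_0e_1$ is a directed path with the same endpoints. We call $e_0,e_1$ the *children* of $e$. *Homotopy* of directed paths is the equivalence relation generated by replacing the top of a cell by its bottom. A complex is *folded* if distinct cells have distinct tops and distinct bottoms.

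The core $C(H)$ is defined as follows [12]. Take the reduced tree pair of each element $s$ of a finite generating set. The nodes of each tree are standard intervals. Regard each node $J$ as an edge from its left endpoint to its right endpoint, and each caret as a cell $J\to J_0J_1$, where $J_0,J_1$ are the halves of $J$. Identify each leaf $J$ of the domain tree of $s$ with the leaf $sJ$ of its range tree, and identify all roots to one edge. Then repeatedly identify cells with the same top or the same bottom, together with their boundaries, until the complex is folded.

We compare $C(H)$ with a complex $Q$ defined from the action. The vertices of $Q$ are the orbits in $D\cup\{0,1\}$. Each orbit $[\varphi]$ of tiles gives an edge from $H\varphi(0)$ to $H\varphi(1)$ and a cell $[\varphi]\to[\varphi_0][\varphi_1]$. The complex $Q$ is finite by Lemma 2 and folded by Lemma 3(b).

The next lemma is known in substance [10, Section 6]. We include a proof.

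**Lemma 4.** $C(H)\cong Q$.

*Proof.* Sending each node $J$ to $[\lambda_J]$ respects all the identifications above, because $Q$ is folded. This defines a morphism $\pi:C(H)\to Q$. We construct its inverse.

Attach an infinite binary tree of new cells below each childless edge of $C(H)$. The result $C^+$ is folded. For standard $J$, define an edge $e(J)$ of $C^+$ recursively: $e([0,1])$ is the root, and $e(J_0),e(J_1)$ are the children of $e(J)$. Every edge of $C^+$ arises in this way.

Each generator $h$ satisfies
$$e(hJ)=e(J)\quad\text{for all sufficiently short standard }J.$$
This property passes to products and inverses, so it holds for all $h\in H$. Now suppose $h\lambda_J=\lambda_{J'}$. Then $e$ agrees on corresponding subintervals of $J$ and $J'$ at some depth. An edge of $C^+$ is determined by its two children, so working upwards gives $e(J)=e(J')$.

Thus $[\lambda_J]\mapsto e(J)$ is a well-defined surjection from the edges of $Q$ to those of $C^+$. So $C^+$ is finite, and hence equals $C(H)$. Induction on depth gives $\pi(e(J))=[\lambda_J]$. Therefore $\pi$ is bijective on edges, and so also on cells.

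Finally, let $x\in D\cup\{0,1\}$. The edges $e(J)$ for which $J$ begins at $x$ share an initial vertex. Those for which $J$ ends at $x$ share a terminal vertex. If $x\in D$, these two vertices coincide, because $x$ is the midpoint of a standard interval. Call the resulting vertex $z(x)$. The map $z$ is onto, it is $H$-invariant by the displayed property, and $\pi(z(x))=Hx$. So $\pi$ is bijective on vertices. ∎

**Proof of (4)⇔(5).** A tiling determines a directed path in $Q$. Every nonempty directed path arises in this way: lift its edges in turn, moving each tile by $H$ so that it starts where the previous one ends. By Lemma 3(b), nonempty paths are exactly the orbits of tilings.

Replacing an edge by its children corresponds to splitting a tile, which preserves the tiled interval. Conversely, two tilings of one interval have a common refinement. So homotopy classes of nonempty paths correspond bijectively to orbits of dyadic intervals. ∎

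We have proved (1)⇒(5)⇒(3) and (4)⇔(5)⇔(6). Together with the general implications (3)⇒(2)⇒(1), **this proves Theorem 1.**

## 6. Supplement: a linear test

Call a set $E$ of edges of $C(H)=Q$ *hereditary* if it contains the children of each of its edges. A *weight* on $E$ is a function $\mu:E\to\mathbb Z$ with $\mu(e)=\mu(e_0)+\mu(e_1)$ for all $e\in E$.

**Theorem 5.** *The conditions of Theorem 1 are equivalent to:*

7. *For every hereditary set $E$ and every weight on $E$, every closed directed path in $E$ has total weight zero.*

Following [9], call an open interval $I=(\alpha,\beta)\subseteq(0,1)$ *isolated* if each $hI$, $h\in H$, is equal to or disjoint from $I$. Let $K$ be its stabilizer, and let $\chi:K\to\mathbb Z$ be the homomorphism $\chi(k)=\log_2k'(\beta^-)$. Any element of $H$ taking a point of $I$ into $I$ lies in $K$. So $K$ has finitely many orbits on $D\cap I$.

Call an isolated interval $I$ *good* if some $k\in K$ with $\chi(k)\ne0$ fixes a point of $D\cap I$.

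**Lemma 6.** *If (7) holds, then every isolated interval is good.*

*Proof.* Apply Lemma 2 to the standard intervals $[x,y]$ with $\alpha<x<\beta\le y$. The resulting element $h$ takes a point of $I$ into $I$, so $h\in K$, and $\chi(h)\ne0$.

Suppose $I$ is not good. Then $\chi$ vanishes on the stabilizer of each point of $D\cap I$. So there is a function $\nu:D\cap I\to\mathbb Z$ with $\nu(kx)=\nu(x)+\chi(k)$ for all $k\in K$. The orbits of the tiles $\varphi$ with image in $I$ form a hereditary set $E$. By isolation, $\mu([\varphi])=\nu(\varphi(1))-\nu(\varphi(0))$ is a well-defined weight on $E$.

For $x\in D\cap I$, a tiling of the interval between $x$ and $hx$ gives a closed path in $E$ of weight $\pm\chi(h)\neq 0$. This contradicts (7). ∎

**Lemma 7.** *Suppose $I$ is good and $K$ has no fixed point in $I$. Then there is $t\in I$ such that the dyadic intervals contained in $I$ whose interiors meet $Ht$ lie in finitely many orbits.*

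*Proof.* We find $t$ as in [9, Proposition 5.3]. For $x\in I$, let $K_x\le K$ be the pointwise stabilizer of $(\alpha,x]$. By goodness and cutting, $\chi(K_d)\ne0$ for some $d\in D\cap I$. The orbit $Kd$ accumulates at $\beta$, so conjugation gives $\chi(K_x)\neq0$ for every $x\in I$. Hence $K_x$ has a largest fixed point $m(x)\ge x$ in $I$.

Put $t=m(d)$. The group $K_d$ fixes $t$, so it normalizes $K_t$ and fixes $m(t)$. Thus $m(t)=t$. By conjugation, $m(t')=t'$ for all $t'\in Kt=Ht\cap I$.

The stabilizer of each point of $D\cap I$ has nonzero image under $\chi$. So $\ker\chi$, like $K$, has finitely many orbits on $D\cap I$. It therefore suffices to show that two intervals $[a,b]$ and $[ga,b]$ of the stated kind, with $g\in\ker\chi$, are in the same orbit.

Choose $t'\in Kt$ with $\max(a,ga)<t'<b$, and $y\in(t',\beta)$ such that $g$ is the identity on $[y,\beta)$. Since $K_{t'}$ has no fixed point in $(t',\beta)$, some $f\in K_{t'}$ has $f(y)<b$. Then $fgf^{-1}$ fixes $b$ and sends $a$ to $ga$. ∎

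**Proof of Theorem 5.** By Section 5, homotopic paths have a common refinement. Refining a path in $E$ keeps it in $E$ and preserves its weight. So the powers of a closed path of nonzero weight are pairwise non-homotopic. This proves (4)⇒(7).

Assume (7). We show that, for every invariant open set $U\subseteq(0,1)$, the dyadic intervals with interior in $U$ lie in finitely many orbits. The case $U=(0,1)$ is (5). Each such $U$ is a union of images of tiles, so by Lemma 2 there are only finitely many of them. We may therefore induct on inclusion.

The components of $U$ are isolated. They lie in finitely many orbits, since each meets $D$. So it suffices to treat one component $I=(\alpha,\beta)$. The intervals with an endpoint at $\alpha$ or $\beta$ contribute finitely many orbits, because $K$ has finitely many orbits on $D\cap I$.

Consider the intervals contained in $I$. For any $t\in I$, the inductive hypothesis for $U\setminus\overline{Ht}$ handles those whose interiors miss $Ht$. If $K$ has no fixed point in $I$, Lemmas 6 and 7 handle the others, for a suitable $t$. If $K$ fixes some $t\in I$, then $Ht\cap I=\{t\}$. Each remaining interval then divides into a standard interval containing $t$ and two intervals whose interiors miss $t$. Lemma 2 and gluing again give finitely many orbits. ∎

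**Corollary 8** (Golan [9]).

(a) *The conditions of Theorem 1 can be decided from $C(H)$.*

(b) *If $H$ acts minimally on $(0,1)$, they hold if and only if the image of $H$ in $F/[F,F]\cong\mathbb Z^2$ has rank two.*

(c) *Every finitely generated maximal subgroup of $F$ is of type $F_\infty$.*

*Proof.* (a) There are finitely many hereditary sets $E$. For each, compute a basis of the weights and evaluate it on the finitely many simple closed directed paths in $E$.

(b) The abelianization records the logarithms of the slopes at $0$ and $1$. If (7) holds, Lemma 6 and cutting give an element with slope $1$ at $0$ but not at $1$. Reflection in $1/2$ preserves the hypotheses and condition (5), so there is also an element with the endpoints interchanged. Hence the rank is two. Conversely, rank two gives an element with slope $1$ at $0$ but not at $1$, so $(0,1)$ is good. Lemma 7 then gives (5), because $Ht$ is dense.

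(c) Subgroups of finite index are of type $F_\infty$ because $F$ is [4]. A finitely generated maximal subgroup $H$ of infinite index is closed and has finitely many orbits on $D$, by [11, Theorem 1.1 and Lemma 5.6] and [10, Section 6]. It lies in no proper subgroup of finite index, so it maps onto $\mathbb Z^2$, and $(0,1)$ is good. We verify (5).

If $H$ fixes a point of $(0,1)$, it is the full stabilizer of that point. The orbit of a pair is then determined by its position relative to the point.

Otherwise, take $t$ from Lemma 7, and let $M$ be the closure of $Ht$ in $(0,1)$. It remains to count the orbits of dyadic intervals $[a,b]\subset(0,1)$ whose interiors miss $M$. If there are any, then $F$ does not preserve $M$, so $H$ is the full stabilizer of $M$. Thus $H$ contains every element of $F$ that fixes $M$ pointwise. For fixed $b$, all these intervals with $a\notin M$ therefore lie in one orbit, and at most one has $a\in M$. ∎
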